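\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Estimation in unstable Hawkes processes]{Nonparametric estimation in Hawkes processes without a stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the kernel of a linear Hawkes process from one trajectory on $[0,T]$, with no restriction on the branching ratio. A weighted least squares estimator attains the rate $T^{-\beta/(2\beta+1)}$ uniformly over a H\"older ball containing subcritical, critical, and explosive kernels. This rate is optimal near every positive explosive kernel, although exponentially many points are observed. In the explosive case, under a mild spectral condition, the branching ratio is estimated efficiently at the rate $T^{-1/2}$.
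\end{abstract}

\maketitle

\section{Introduction}

Consider a simple point process $N$ on $(0,\infty)$ with intensity
\begin{equation}\label{model}
\lambda_t=\mu+\int_{(0,t)}h(t-u)\,dN_u,
\end{equation}
where $\mu>0$ and the kernel $h\ge0$ vanishes outside $[0,1]$. This is the linear Hawkes process \cite{Hawkes}. It is also a branching process \cite{HO}: immigrants arrive at rate $\mu$, and a point at $u$ has children at the times of a Poisson process of rate $h(t-u)$. The mean number of children,
$$
R=\int_0^1h(u)\,du,
$$
is the branching ratio. In epidemiology, \eqref{model} is the renewal model, $R$ is the reproduction number, and $h/R$ is the density of the generation time. The problem is to recover $h$ and $R$ from the points in $[0,T]$ when the genealogy is not observed.

The stable case $R<1$ is well understood. Parametric theory goes back to \cite{Ogata}. Nonparametric rates that are minimax up to logarithms were obtained in \cite{RBS}; see \cite{BM,DRR,HRBR} for multivariate models. These results rely on a stationary version of $N$. The non-stationary theory in \cite{ChenHall} concerns a different limit, with a fixed time interval and a growing immigration rate.

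When $R>1$, the number of points grows like $e^{\alpha T}$, where $\alpha>0$ solves
\begin{equation}\label{malthus}
\int_0^1e^{-\alpha u}h(u)\,du=1.
\end{equation}
The growth reveals $\alpha$, which is a single linear constraint on $h$. For this reason $R$ is usually computed from $\alpha$ and outside information on the generation time \cite{WL}. Joint estimation from the case counts alone was proposed in \cite{WP}, while \cite{Griffin} argues that the two quantities are not identified early in an outbreak. The closest rigorous results that we know are the estimation of a connection probability in a large explosive network \cite{DF}, the fluctuation theory of supercritical branching processes \cite{IKM}, and a parametric use of such fluctuations in \cite{Olaye}. To our knowledge it has remained open whether an unknown kernel can be estimated at all from one explosive trajectory, and what the best rate is.

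We answer both questions, with one estimator for all values of $R$. The guiding idea is due to Lin and Lototsky \cite{LL}, who studied a second-order Gaussian autoregression. They pass to the basis of modes, where the explosive mode is a deterministic function times a frozen random amplitude. That mode cancels in the normal equations, and the rate is set by the mode that cannot be seen in the trajectory.

Section \ref{S2} defines the estimator and describes the results informally. The theorems are stated in Section \ref{S3}. Section \ref{S4} develops the tools, Section \ref{S5} contains the proofs, and Section \ref{S6} lists what remains open.

Throughout, $\cF_t$ is the filtration of $N$, $\|\cdot\|$ is the norm of $L^2(0,1)$, and $*$ is convolution on $[0,\infty)$. Functions on $[0,1]$ are extended by zero, $\int g$ means $\int_0^1g(u)du$, and $\tilde g(z)=\int_0^\infty e^{-zu}g(u)du$. We put $\alpha=0$ when $R\le1$, and
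$$
\Delta(z)=1-\tilde h(z),\qquad M_t=N_t-\int_0^t\lambda_u\,du,\qquad Y_t=M_t+\mu t.
$$
The abbreviation \emph{whp} means with probability tending to one as $T\to\infty$.

\section{Summary of the main results}\label{S2}

For a bounded function $g$ on $[0,1]$ and a pair $\bx=(a,g)$, $a\in\bR$, let
$$
\psi_t(g)=\int_{(0,t)}g(t-u)\,dN_u,\qquad \psi_t(\bx)=a+\psi_t(g).
$$
Then $\lambda_t=\psi_t(\bth)$ with $\bth=(\mu,h)$. The variance of $dN_t$ can change by many orders of magnitude. Following the weighting used for branching processes in \cite{WW}, we divide by an observable proxy for it,
$$
w_t=1+\int_{(0,t)}e^{-(t-u)}dN_u .
$$
Fix $\beta>0$. Let $V_K$ be the space of piecewise polynomials of degree at most $\lfloor\beta\rfloor$ on $K$ equal cells of $[0,1]$, and let $\cX_K=\bR\times V_K$. Define
$$
Q(\bx)=Ka^2+\int_0^T\frac{\psi_t(\bx)^2}{w_t}\,dt,\qquad
\nu(\bx)=\int_0^T\frac{\psi_t(\bx)}{w_t}\,dM_t,
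$$
and write $Q(\bx,\bx')$ for the associated bilinear form. The estimator is
\begin{equation}\label{est}
\widehat\bth=(\widehat\mu,\widehat h)=\arg\min_{\bx\in\cX_K}\Big(Q(\bx)-2\int_0^T\frac{\psi_t(\bx)}{w_t}\,dN_t\Big),\qquad \widehat R=\int\widehat h,
\end{equation}
with $\widehat\bth=0$ if $Q$ is singular on $\cX_K$. It is computed from a linear system. The normal equations are
\begin{equation}\label{normal}
Q(\widehat\bth-\bth,\bx)=\nu(\bx)-K\mu a,\qquad \bx=(a,g)\in\cX_K.
\end{equation}

We study three questions:
\begin{enumerate}
\item the {\bf rate of convergence} of $\widehat h$, uniformly over all regimes;
\item the {\bf limit distribution} of $\widehat R$ in the explosive case;
\item {\bf optimality}, that is, whether another estimator can make better use of the exponentially large sample.
\end{enumerate}

The answers are suggested by the equation $\ddot X=\theta_1\dot X+\theta_2X+\dot W$ with characteristic roots $q<0<p$. Its solution grows like $e^{pT}$, yet by \cite{LL} both coefficients are estimated at the rate $T^{-1/2}$, with normal limits. In \eqref{model} the modes are $e^{zt}$ with $\Delta(z)=0$, and the noise at time $t$ has size $e^{\alpha t/2}$. So a zero behaves like $p$ if $\re z>\alpha/2$, and we call it \emph{dominant}. It behaves like $q$ if $\re z<\alpha/2$. The same threshold governs the fluctuations in \cite{IKM}, and a similar expansion in characteristic roots is used for a delay equation in \cite{GK}. There are only finitely many dominant zeros, and in all remaining directions the information grows linearly in $T$. Table 1 shows the outcome.

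\begin{table}[ht]
\caption{Estimation errors when $R>1$}
\begin{tabular}{lcc}
Quantity & In terms of $T$ & In terms of $N_T$\\ \hline
$\tilde h(\alpha)$, up to powers of $T$ & $e^{-\alpha T/2}$ & $N_T^{-1/2}$\rule{0pt}{14pt}\\
$R$ & $T^{-1/2}$ & $(\ln N_T)^{-1/2}$\\
$h$ in $L^2$ & $T^{-\beta/(2\beta+1)}$ & $(\ln N_T)^{-\beta/(2\beta+1)}$
\end{tabular}
\end{table}

General results on stochastic regression do not give these rates. The consistency condition of \cite{LW82} requires the logarithm of the largest eigenvalue of $Q$ to be negligible compared with the smallest one. Here that logarithm and the information in a non-dominant direction are both of order $T$. Two more difficulties are absent from \cite{LL}. A dominant mode amplifies any approximation error exponentially. Also, as $h$ varies, zeros collide and cross the line $\re z=\alpha/2$.

\section{Asymptotic properties of the estimator}\label{S3}

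Let $\|\cdot\|_{C^\beta}$ be the usual H\"older norm on $[0,1]$. For $L>1$, put
$$
\Theta(\beta,L)=\{(\mu,h):\ L^{-1}\le\mu\le L,\ h\ge0,\ \|h\|_{C^\beta}\le L\}.
$$
This class contains kernels with $R<1$, $R=1$, and $R>1$.

\begin{theorem}[Uniform rate of convergence]\label{th1}
Let $\beta>0$ and $\ln T\le K=o(T/\ln T)$. Then
$$
\lim_{A\to\infty}\limsup_{T\to\infty}\sup_{\bth\in\Theta(\beta,L)}
\bP_{\bth}\Big(\|\widehat h-h\|^2>A\big(K/T+K^{-2\beta}\big)\Big)=0.
$$
In particular, $K=\lceil T^{1/(2\beta+1)}\rceil$ gives the rate $T^{-\beta/(2\beta+1)}$.
\end{theorem}

There is no logarithmic loss, and the estimator does not need to know the regime. The theorem shows that $h$ and $R$ are determined by a single explosive trajectory.

Now let $R>1$. Let $\cG$ be the space of $g\in L^2(0,1)$ such that $\tilde g/\Delta$ has no poles with $\re z\ge\alpha/2$. It has finite codimension. Define
\begin{equation}\label{info}
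I(g)=\frac1{2\pi}\int_{\bR}\left|\frac{\tilde g(\alpha/2+iy)}{\Delta(\alpha/2+iy)}\right|^2dy,\qquad
v^2=\sup_{g\in\cG,\ I(g)\le1}\Big(\int g\Big)^2 .
\end{equation}
We will see that $0<v<\infty$.

\begin{theorem}[Limit distribution of the branching ratio]\label{th2}
Fix $\mu>0$ and $h\in C^\beta$ with $\beta>1$ and $R>1$. Assume that $\Delta$ has no zeros on the line $\re z=\alpha/2$. If $K^2/T\to0$ and $TK^{-2\beta}\to0$, then
$$
\sqrt T\,(\widehat R-R)\to\mathcal N(0,v^2)\quad\text{in distribution}.
$$
The variance is estimated consistently by
$$
\widehat v^{\,2}=\Big(\int_0^T\frac{dN_t}{w_t}\Big)\sup_{\bx\in\cX_K,\ Q(\bx)\le1}\Big(\int g\Big)^2.
$$
Moreover, $\int_0^1e^{-\alpha u}\widehat h(u)du=1+O_P(T^Ce^{-\alpha T/2})$ for some $C$.
\end{theorem}

The limit is normal, with a variance that does not depend on the random size of the population. So $\widehat R\pm1.96\,\widehat v/\sqrt T$ is an asymptotic 95\% confidence interval.

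The assumption on the zeros holds for every non-increasing $h$. Indeed, for $x,y>0$, integration by parts gives $\int_0^1e^{-xu}h(u)\sin(yu)du>0$, so $\alpha$ is the only zero with $\re z>0$.

\begin{theorem}[Lower bounds]\label{th3}
Fix $\mu>0$, $\beta>0$, and $h\in C^\beta$ with $\min_{[0,1]} h>0$ and $R>1$. Let $\mathcal B$ be any $C^\beta$-neighborhood of $h$ consisting of positive kernels. The infima below are over all estimators, which may use $\mu$.

{\sc (a)} There is $c>0$ such that
$$
\liminf_{T\to\infty}\ \inf_{\check h}\ \sup_{h'\in\mathcal B}\bP_{\mu,h'}\Big(\|\check h-h'\|\ge cT^{-\beta/(2\beta+1)}\Big)\ge\frac34.
$$

{\sc (b)} If $\xi$ is standard normal, then, for every $y>0$,
$$
\liminf_{T\to\infty}\ \inf_{\check R}\ \sup_{h'\in\mathcal B}\bP_{\mu,h'}\Big(\sqrt T\,\Big|\check R-\int h'\Big|>y\Big)\ge\bP(v|\xi|>y).
$$
\end{theorem}

Thus $T^{-\beta/(2\beta+1)}$ is the minimax rate over $\Theta(\beta,L)$, and also over its explosive part. The variance in Theorem \ref{th2} is the smallest possible.

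\section{Preparation for the proofs}\label{S4}

By the Arzel\`a--Ascoli theorem, it is enough to prove uniform statements along sequences $T\to\infty$ in which $(\mu,h)\in\Theta(\beta,L)$ depends on $T$ and $h$ converges uniformly to some $h_\infty$. We work along such a sequence, with $T$ large and $K$ as in Theorem \ref{th1}. Positive constants $c,C,\varepsilon$ may depend on $\beta,L,h_\infty$ and may change from line to line.

From the definitions,
\begin{equation}\label{basic}
\lambda_t\le eLw_t,\qquad |\psi_t(\bx)|\le(|a|+e\|g\|_\infty)w_t,\qquad w_t\ge e^{u-t}w_u\quad(u\le t).
\end{equation}
After time $t$ the intensity is at most $eL(w_t+N[t,u))$, so Gronwall's inequality gives
\begin{equation}\label{local}
\bE\Big(N(t,t+2]^2+\sup_{t\le u\le t+2}w_u^2\ \Big|\ \cF_t\Big)\le Cw_t^2 .
\end{equation}

Let $k_g$ solve $k_g=g+h*k_g$, so that $\tilde k_g=\tilde g/\Delta$, and put $r=k_h$. Since $dY_t=dN_t-\psi_t(h)dt$, Fubini's theorem gives
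\begin{equation}\label{rep}
\psi_t(g)=\int_{(0,t)}k_g(t-u)\,dY_u .
\end{equation}
The equation for $k_g$ also gives
\begin{equation}\label{kloc}
c\|g\|\le\|k_g\|_{L^2(0,1)}\le\|k_g\|_{L^2(0,2)}\le C\|g\|.
\end{equation}
We have $\alpha\le L$ and $\int e^{-\alpha u}h(u)du\le1$. For $t>1$, the function $e^{-\alpha t}r(t)$ is therefore at most an average of its earlier values. Hence $r(t)\le Ce^{\alpha t}$, and \eqref{rep} yields
\begin{equation}\label{mean}
\bE\lambda_t+\bE w_t\le C\min(1+t,\alpha^{-1})\,e^{\alpha t}.
\end{equation}
For deterministic $\phi$ we will repeatedly use
\begin{equation}\label{iso}
\bE\Big|\int\phi\,dY\Big|^2\le2\int|\phi(u)|^2\,\bE\lambda_u\,du+2L^2\Big(\int|\phi(u)|\,du\Big)^2.
\end{equation}

For $\alpha>0$ and $\re z>\alpha/2$, define the frozen amplitudes
$$
\Xi(z)=\int_0^\infty e^{-zu}dY_u,\qquad\text{and let}\quad U_t=\int_{(0,t)}e^{-\alpha u}dY_u .
$$
The first proposition shows that they are not too small. The corresponding property of explosive autoregressions is central in \cite{LW83}.

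\begin{proposition}\label{p1}
{\sc (a)} If $\alpha>0$, then $0\le e^{\alpha t}U_t\le L\,N[t-1,t)$ and, for all $S>0$,
$$
\bP\big(\Xi(\alpha)<e^{-S}/2\big)\le e^{-cS},\qquad
\bE\sup_{u\ge t}|U_u-\Xi(\alpha)|^2\le C\alpha^{-2}e^{-\alpha t/2}.
$$

{\sc (b)} If $z=z(T)$ is deterministic and $\alpha/2+1/T\le\re z\le\alpha$, then $|\Xi(z)|\ge T^{-13}$ whp.

{\sc (c)} For every $\alpha\ge0$, whp $T^{-C}\le e^{-\alpha t}w_t\le T^C$ for all $t\le T$.
\end{proposition}

\begin{proof}
Let $M^\circ$ be the compensated counting process of the descendants of one point placed at time $0$. Their mean intensity is $r$. Put $\zeta(z)=1+\int_0^\infty e^{-zt}dM^\circ_t$. The branching description gives $\Xi(z)=\sum_je^{-zS_j}\zeta_j(z)$, where $S_j$ are the immigration times and $\zeta_j$ are independent copies of $\zeta$. For $\alpha/2<\re z\le\alpha$ we have $\bE\zeta=1$ and $\bE|\zeta|^2\le C/(2\re z-\alpha)$. By the Paley--Zygmund inequality,
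\begin{equation}\label{PZ}
\bP\big(|\zeta(z)|\ge1/2\big)\ge c\,(2\re z-\alpha).
\end{equation}

(a) Let $\ell_t(u)=\int_{(0,t)}h(u-s)dN_s$ be the rate at which the points before $t$ have children at time $u>t$. By \eqref{malthus},
\begin{equation}\label{pending}
U_t=\int_t^{t+1}e^{-\alpha u}\ell_t(u)\,du.
\end{equation}
This proves the first claim. Applied to a single family, it shows that $\zeta(\alpha)\ge0$. By \eqref{PZ}, the number of $j$ with $S_j\le S/\alpha$ and $\zeta_j(\alpha)\ge1/2$ is Poisson with mean at least $cS$. This proves the second claim. The third follows from Doob's inequality and \eqref{mean}.

If $\alpha\ge1/T$, take $S=\ln T$ and $t_1=12\alpha^{-1}\ln T$. Then (a) gives
\begin{equation}\label{Ulow}
\inf_{t\ge t_1}U_t\ge1/(4T)\quad\text{whp}.
\end{equation}

(b) Condition on $\cF_{t_1}$. The children born after $t_1$ to earlier points form a Poisson process on $(t_1,t_1+1]$. By \eqref{pending} and \eqref{Ulow}, its mean size is at least $T^{11}/4$ whp. A child born at $u$ adds $e^{-zu}\zeta$ to $\Xi(z)$, with its own independent copy of $\zeta$. The rest of $\Xi(z)$ is conditionally independent of these terms.

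By \eqref{PZ}, the mean number of terms of modulus at least $2d$, where $d=e^{-L}T^{-12}/4$, is at least $cT^{10}$. One of the four projections $\pm\re$, $\pm\operatorname{Im}$ is at least $d$ for a quarter of this mean number. That projection of $\Xi(z)$ therefore contains $n\ge cT^{10}$ independent compound Poisson summands, each equal to $0$ with probability $1/e$ and at least $d$ otherwise.

The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that if each of $n$ independent variables gives mass at most $1-p$ to every interval of a fixed length, then their sum gives mass at most $C(np)^{-1/2}$ to every such interval. Apply it with length $d/2$.

(c) The upper bound follows from $w_t\le ew_{\lceil t\rceil}$, \eqref{mean}, and Markov's inequality. If $\alpha<1/T$ or $t\le t_1$, the lower bound follows from $w_t\ge1$. Otherwise it follows from (a) and \eqref{Ulow}.
\end{proof}

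Next we separate the modes. Fix $b\in(1,2)$ such that $1-\tilde h_\infty$ has no zeros on $\re z=-b$. By the Riemann--Lebesgue lemma, there is a rectangle
$$
\cR=\{-b\le\re z\le L+1,\ |\operatorname{Im}z|\le H\}
$$
such that $|\Delta|\ge c$ on the part of $\{\re z\ge-b\}$ outside the interior of $\cR$. By Hurwitz's theorem, the number $m$ of zeros of $\Delta$ in $\cR$ does not depend on $T$, and they stay away from $\partial\cR$. Zeros are always counted with multiplicity, and they all satisfy $\re z\le\alpha$. Let $P$ be the monic polynomial with these $m$ zeros. By the maximum principle, $|P/\Delta|\le C$ on $\cR$.

Choose $\eta\in[1/T,2/T]$ so that the line $\re z=\alpha/2+\eta$ is at distance at least $c/T$ from the zeros. This line cuts $\cR$ into a left part $\cR^-$ and a right part $\cR^+$. Define
$$
f_g^\pm(t)=\frac1{2\pi i}\oint_{\partial\cR^\pm}e^{zt}\,\frac{\tilde g(z)}{\Delta(z)}\,dz,\qquad f_g=f_g^++f_g^-,\qquad s_g=k_g-f_g.
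$$
Then $f_g^+$ belongs to the space $\cE$ of real exponential polynomials associated with the zeros in $\cR^+$. Equip $\cE$ with the Euclidean norm
$$
\|f\|_*^2=\int_{-\infty}^Te^{-\alpha t}f(t)^2dt,
$$
and define the random operator $J:\cE\to\cE$ by
$$
(Jf)(t)=\int_0^\infty f(t-u)\,dY_u.
$$
It collects the frozen amplitudes, including those of multiple or nearly multiple zeros.

\begin{proposition}\label{p2}
{\sc (a)} $\int_0^\infty e^{2bt}s_g(t)^2dt\le C\|g\|^2$.

{\sc (b)} Whp, $\|J\|_*+\|J^{-1}\|_*\le T^C$.

{\sc (c)} Let $\rho_t(\bx)=e^{-\alpha t/2}\big(\psi_t(\bx)1_{\{t>0\}}-(Jf_g^+)(t)\big)$. Whp,
$$
\int_{-\infty}^T\rho_t(\bx)^2dt\le T^C(a^2+\|g\|^2)\quad\text{for all }\bx\in\cX_K.
$$
\end{proposition}

\begin{proof}
(a) The function $\tilde s_g$ is $\tilde g/\Delta$ minus its principal parts in $\cR$, so it is analytic for $\re z\ge-b$. Outside the interior of $\cR$ it is bounded by $C|\tilde g(z)|+C\|g\|/(1+|z|)$. On $\cR$ it is bounded by $C\|g\|$, by the maximum principle. The Paley--Wiener theorem gives the claim.

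(b) Let $\tau_uf=f(\cdot-u)$. The operators $e^{\alpha u/2}\tau_u$, $u\ge0$, form a contraction semigroup on $(\cE,\|\cdot\|_*)$. At $u=T$ the spectral radius is at most $1/e$. In Schur triangular form all entries are bounded by one and the dimension is at most $m$. Therefore
$$
\|\tau_u\|_*\le Ce^{-\alpha u/2-u/(2T)}.
$$
Since $J=\int_0^\infty\tau_u\,dY_u$, \eqref{mean} and \eqref{iso} give $\bE\|J\|_*^2\le CT^2$. The shifts are simultaneously triangular, so
$$
\det J=\prod_{z\in\cR^+:\ \Delta(z)=0}\Xi(z).
$$
Now use $\|J^{-1}\|_*\le\|J\|_*^{\dim\cE-1}/|\det J|$ and Proposition \ref{p1}(b).

(c) On both contours $|1/\Delta|\le CT^m$. Hence
\begin{align*}
|f_g^-(t)|&\le CT^me^{\alpha t/2}\|g\|,&&0\le t\le T,\\
|f_g^+(t)|&\le CT^me^{\alpha t/2+t/T}\|g\|,&&t\le0.
\end{align*}
By \eqref{rep}, for $t>0$,
$$
e^{\alpha t/2}\rho_t(\bx)=a+\int_{(0,t)}(s_g+f_g^-)(t-u)\,dY_u-\int_{[t,\infty)}f_g^+(t-u)\,dY_u.
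$$
For $t\le0$ only the last term is present, with the integral over $(0,\infty)$. So (a), \eqref{mean}, and \eqref{iso} give
$$
\bE\rho_t(\bx)^2\le T^Ce^{2\min(t,0)/T}(a^2+\|g\|^2).
$$
Integrate in $t$, sum over an orthonormal basis of $\cX_K$, and use Markov's inequality.
\end{proof}

The next proposition shows that directions with $f_g=0$ behave as in a stationary model, and that the approximation error can be placed in such a direction.

\begin{proposition}\label{p3}
{\sc (a)} If $f_g=0$, then $\bE\big(\psi_t(g)^2/w_t\big)\le C\|g\|^2$ for all $t$.

{\sc (b)} Let $\Pi$ be the orthogonal projection in $L^2(0,1)$ onto the solution space of a monic linear differential equation of order at most $m$, with constant coefficients bounded by $C$. For large $K$ and every $g$, there is $g_1\in V_K$ with $\Pi g_1=\Pi g$ and $\|g_1\|\le2\|\Pi g\|$.

{\sc (c)} There is $h_K\in V_K$ with $f_{h-h_K}=0$ and $\|h-h_K\|\le CK^{-\beta}$.
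\end{proposition}

\begin{proof}
(a) Here $k_g=s_g$. Let $t_j=\max(t-j,0)$, and let $m_j$ be the integral of $k_g(t-u)$ against $dM_u$ between $t_{j+1}$ and $t_j$. By \eqref{basic} and \eqref{local},
$$
\bE\frac{m_j^2}{w_t}\le e^{j+1}\,\bE\frac{m_j^2}{w_{t_{j+1}}}\le Ce^j\int_j^{j+1}k_g^2(u)\,du\le Ce^{(1-2b)j}\|g\|^2.
$$
The drift of $Y$ contributes at most $L\int_0^\infty|k_g|\le C\|g\|$ to $\psi_t(g)$. Apply Minkowski's inequality.

(b) By compactness of the set of coefficients, the solutions satisfy $\|\phi'\|\le C\|\phi\|$. If $\Pi_K$ is the projection onto $V_K$, then $\|\phi-\Pi_K\phi\|\le C\|\phi\|/K$. So $\Pi\Pi_K$ is within $1/2$ of the identity on the solution space. Solve $\Pi\Pi_K\phi=\Pi g$ and take $g_1=\Pi_K\phi$.

(c) We have $f_g=0$ exactly when $g$ is orthogonal to the solutions of $P(-d/du)\phi=0$. Apply (b) to $g=h-\Pi_Kh$, and put $h_K=\Pi_Kh+g_1$.
\end{proof}

Finally we bound $Q$ from below. The combination of a block small-ball estimate with a covering argument follows \cite{SMTJR}. Here the covering is carried out in the deterministic Euclidean norm
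$$
\tn{\bx}^2=a^2+\|g\|^2+\|f_g^+\|_*^2,
$$
which absorbs the exponential growth.

\begin{proposition}\label{p4}
Whp, for all $\bx=(a,g)\in\cX_K$,
$$
Q(\bx)\ge cT\|g\|^2,\qquad T^{-C}\tn{\bx}^2\le Q(\bx)\le T^C\tn{\bx}^2.
$$
\end{proposition}

\begin{proof}
{\sc Step 1. Crude bounds.} By Propositions \ref{p1}(c) and \ref{p2}, whp
\begin{equation}\label{crude}
Q(\bx)\le T^C\tn{\bx}^2,\qquad\tn{\bx}^2\le T^C\big(Q(\bx)+\|g\|^2\big)\quad\text{on }\cX_K.
\end{equation}
So it remains to prove the first inequality of the proposition.

{\sc Step 2. Many time blocks are active.} For integer $n$, let $D_n=N[n,n+1)$ and $p_n=\bE(D_n|\cF_n)/w_n$. Then $\mu/w_n\le p_n\le C$. Since $w_{n+1}\le w_n/e+1+D_n$,
$$
\ln\frac{w_{n+1}}{w_n}\le\frac1e-1+\frac{1+D_n}{w_n}.
$$
Sum over $n\le T-2$, and use $w_0=1$ and $w_t\ge1$. This gives $\sum_n(1+D_n)/w_n\ge T/2$. Each summand has conditional mean at most $(1+L)p_n$ and, by \eqref{local}, bounded conditional variance. Hence $\sum_np_n\ge cT$ whp. So, for some $c_1>0$, the event
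$$
\mathcal A=\big\{\#\{n\le T-2:\ p_n\ge c_1\}\ge c_1T\big\}
$$
holds whp.

{\sc Step 3. One direction.} Fix $\bx$ with $\|g\|=1$. On $(n,n+2)$, \eqref{rep} gives $\psi_t(\bx)=A_t+Z_t$, where $A$ is $\cF_n$-measurable and $Z_t=\int_{(n,t)}k_g(t-u)dM_u$. Write $|\cdot|$ for the norm of $L^2(n,n+2)$. As an element of that space, $Z$ is the terminal value of a martingale with quadratic variation at most $CN(n,n+2]$. By \eqref{kloc}, Burkholder's inequality, and \eqref{local},
$$
\bE\big(|Z|^2\,\big|\,\cF_n\big)\ge cp_nw_n,\qquad\bE\big(|Z|^4\,\big|\,\cF_n\big)\le Cw_n^2.
$$
Also $\bE(|A+Z|^2|\cF_n)=|A|^2+\bE(|Z|^2|\cF_n)$. On $\{p_n\ge c_1\}$, the Paley--Zygmund inequality therefore gives $\bP(|A+Z|^2\ge cw_n|\cF_n)\ge c$, whatever $A$ is. Using \eqref{local} to bound $w_t/w_n$, we get
$$
\bP\Big(\int_n^{n+2}\frac{\psi_t(\bx)^2}{w_t}\,dt\ge c\ \Big|\ \cF_n\Big)\ge c\quad\text{on }\{p_n\ge c_1\}.
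$$
Apply Azuma's inequality to the indicators of these events, for even and odd $n$ separately. For some $c_2>0$ independent of $\bx$,
\begin{equation}\label{sb}
\bP\big(\{Q(\bx)\le4c_2T\}\cap\mathcal A\big)\le2e^{-cT}.
\end{equation}

{\sc Step 4. All directions.} Suppose \eqref{crude} holds, $\|g\|=1$, and $Q(\bx)\le c_2T$. Then $\bx$ lies in the deterministic set $\{\|g\|=1,\ \tn{\bx}\le T^C\}$. For any fixed $C'$, this set has a $T^{-C'}$-net in $\tn{\cdot}$ with $e^{O(K\ln T)}$ points. If $C'$ is large, the nearest net point $\bx'$ satisfies $Q(\bx-\bx')\le1$, so $Q(\bx')\le4c_2T$. Since $K\ln T=o(T)$, \eqref{sb} shows that whp no such net point exists.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{S5}

{\bf Proof of Theorem \ref{th1}.}
The main task is to show that
\begin{equation}\label{noise}
\sup_{\bx\in\cX_K}\frac{\nu(\bx)^2}{Q(\bx)}=O_P(K).
\end{equation}
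Put $H_t(\bx)=\psi_t(\bx)/w_t$ and $B(\bx)=\int_0^TH_t(\bx)^2(dN_t+\lambda_tdt)$.

{\sc I. Comparison of $B$ and $Q$.} On $V_K$ we have $\|g\|_\infty\le C\sqrt K\|g\|$. So \eqref{basic} gives $H_t(\bx)^2\le C_0(a^2+K\|g\|^2)$. Let $G_t$ be the matrix of the form $H_t^2$ in a basis that is orthonormal for the right-hand side. Then $0\le G_t\le\mathrm{Id}$.

We use the trace argument of \cite{AW}. For symmetric $S$, the Golden--Thompson inequality gives
$$
\operatorname{tr}e^{S+G_t}-\operatorname{tr}e^S\le(e-1)\operatorname{tr}(e^SG_t).
$$
Hence $\operatorname{tr}\exp\int_0^tG_u\,(dN_u-(e-1)\lambda_udu)$ is a positive supermartingale, starting from $\dim\cX_K\le CK$. Whp the largest eigenvalue of the integral at $t=T$ is therefore at most $2\ln T$. By \eqref{basic} and Proposition \ref{p4}, whp on $\cX_K$,
\begin{equation}\label{BQ}
B(\bx)\le e\int_0^TH_t(\bx)^2\lambda_t\,dt+2C_0(a^2+K\|g\|^2)\ln T\le CQ(\bx).
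\end{equation}

{\sc II. Gaussian mixture.} The inequality $e^{y-y^2/2}\le1+y+y^2/2$ from \cite{BT} shows that $\exp(\nu(\bx)-B(\bx)/2)$ is the terminal value of a positive supermartingale starting from one. Take the deterministic form
$$
\Lambda(\bx)=T\|g\|^2+T^{-C}\tn{\bx}^2,
$$
with $C$ from Proposition \ref{p4}. Then whp $c\Lambda\le Q\le T^{2C}\Lambda$. As in the method of mixtures \cite{PLS}, integrate over $\bx\sim\mathcal N(0,\Lambda^{-1})$ and apply Markov's inequality:
$$
\sup_{\bx\in\cX_K}\frac{\nu(\bx)^2}{\Lambda(\bx)+B(\bx)}\le\ln\det(\mathrm{Id}+\Lambda^{-1}B)+O_P(1).
$$
By \eqref{BQ}, it remains to show that $\sum_j\ln(1+C\sigma_j)=O_P(K)$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the eigenvalues of $Q$ relative to $\Lambda$.

The subspace $\{a=0,\ f_g=0\}$ has codimension at most $m+1$. On it, the trace of $Q$ relative to $\Lambda$ has expectation at most $CK$, by Proposition \ref{p3}(a). Interlacing gives $\sum_{j>m+1}\sigma_j=O_P(K)$. The first $m+1$ eigenvalues are at most $T^{2C}$, so they contribute $O(\ln T)=O(K)$. This proves \eqref{noise}.

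{\sc III. Conclusion.} Let $\bth_K=(\mu,h_K)$ and $\bde=\widehat\bth-\bth_K$. By Proposition \ref{p3},
\begin{equation}\label{bias}
Q(\bth-\bth_K)=O_P(TK^{-2\beta}).
\end{equation}
Take $\bx=\bde$ in \eqref{normal}. Using \eqref{noise}, \eqref{bias}, and $K\mu|a|\le L\sqrt{KQ(\bx)}$, we get
\begin{equation}\label{Qdelta}
Q(\bde)=O_P(K+TK^{-2\beta}).
\end{equation}
Proposition \ref{p4} gives $\|\widehat h-h_K\|^2=O_P(K/T+K^{-2\beta})$, and Proposition \ref{p3}(c) finishes the proof. \qed

\medskip
{\bf Proof of Theorem \ref{th2}.}
Now $(\mu,h)$ is fixed and $R>1$. Put $\kappa=1+\alpha$ and $X_t(g)=e^{-\alpha t/2}\psi_t(g)$. Parts I and II do not use $\beta>1$ or the assumption on the zeros.

{\sc I. The population size.} The zero $\alpha$ is simple, and all other zeros have smaller real part. By Proposition \ref{p2}(a),
$$
r(t)=\frac{e^{\alpha t}}{\Delta'(\alpha)}+r_0(t),\qquad\int_0^\infty e^{-2\alpha't}r_0(t)^2dt<\infty,
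$$
for some $\alpha'\in(\alpha/2,\alpha)$. Let $W=\Xi(\alpha)/\Delta'(\alpha)$, which is positive almost surely by Proposition \ref{p1}(a). That proposition, with \eqref{rep}, \eqref{mean}, and \eqref{iso}, gives
\begin{equation}\label{lamL2}
\bE\big(e^{-\alpha t}\lambda_t-W\big)^2\le Ce^{-\varepsilon t}.
\end{equation}
Write $w_t-1=\int_{(0,t)}e^{u-t}(\lambda_udu+dM_u)$. By \eqref{lamL2} and Doob's inequality,
$$
\bE\sup_{n\le t\le n+1}(e^{-\alpha t}w_t-W/\kappa)^2\le Ce^{-\varepsilon n}.
$$
So, almost surely,
\begin{equation}\label{as}
e^{-\alpha t}w_t=W/\kappa+O(e^{-\varepsilon t}),\qquad e^{-\alpha t}\lambda_t\to W.
\end{equation}
For the second limit, note that $dN=dw+(w-1)dt$ gives $e^{-\alpha t}N_t\to W/\alpha$, and that $h$ is continuous on $[0,1]$.

{\sc II. The non-dominant modes.} For $g\in\cG$, the function $f_g$ contains only exponents with real part less than $\alpha/2$. So $q_g(t)=e^{-\alpha t/2}k_g(t)$ satisfies
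$$
\int_0^\infty e^{2\varepsilon t}q_g(t)^2dt\le C\|g\|^2.
$$
By Plancherel's theorem, the bilinear form associated with \eqref{info} is $I(g,g')=\int_0^\infty q_gq_{g'}$. By \eqref{kloc}, $I(g)\asymp\|g\|^2$ on $\cG$, so $v<\infty$. The complement of $\cG$ is spanned by exponential polynomials with non-zero exponents. It does not contain the constant function, so $v>0$.

By \eqref{iso}, $\bE X_t(g)^2\le C\|g\|^2$ on $\cG$. We claim that, for bounded $g,g'\in\cG$,
\begin{equation}\label{LLN}
\bE\Big(\int_0^TX_t(g)X_t(g')\,dt-WT\,I(g,g')\Big)^2\le CT\|g\|^2\|g'\|^2.
\end{equation}
Let $\|g\|=\|g'\|=1$ and $d\bar M_u=e^{-\alpha u/2}dM_u$. The process $X_t(g)$ equals $\int_{(0,t)}q_g(t-u)d\bar M_u$ plus a deterministic term $O(e^{-\varepsilon t})$, and the latter contributes $O(1)$ to \eqref{LLN}. Put
$$
\Gamma(u,s)=\int_{\max(u,s)}^Tq_g(t-u)q_{g'}(t-s)\,dt.
$$
Then $|\Gamma(u,s)|\le Ce^{-\varepsilon|u-s|}$ and $\Gamma(u,u)=I(g,g')+O(e^{-\varepsilon(T-u)})$. The time integral of the product of the two stochastic terms is
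$$
\int_0^T\Gamma(u,u)e^{-\alpha u}dN_u+\int_0^T\Big(\int_{(0,u)}\big(\Gamma(u,s)+\Gamma(s,u)\big)d\bar M_s\Big)d\bar M_u .
$$
By \eqref{lamL2}, the first term is $WT\,I(g,g')+O(1)$ in $L^2(\bP)$. In the second term, Burkholder's inequality bounds the fourth moment of the inner integral by
$$
C\,\bE\Big(\int_0^ue^{-2\varepsilon(u-s)}e^{-\alpha s}dN_s\Big)^2\le C.
$$
Since $e^{-\alpha u}\lambda_u$ is bounded in $L^2(\bP)$, the second term has second moment at most $CT$. This proves \eqref{LLN}.

Here is a consequence. Let $g_T\in\cG$ be bounded functions with $I(g_T)\to I_0$, and let $\phi_t$ be an almost surely bounded process with an almost sure limit $\phi_\infty$. Then
\begin{equation}\label{avg}
\frac1T\int_0^T\phi_t\,X_t(g_T)^2dt\to\phi_\infty WI_0\quad\text{in probability}.
\end{equation}

{\sc III. Cancellation of the dominant modes.} By assumption, for large $T$ the space $\cE$ is fixed and corresponds to all the zeros that define $\cG$. Let $g^*\in V_K\cap\cG$ satisfy
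$$
I(g^*,g)=\int g\quad\text{for all }g\in V_K\cap\cG.
$$
By Proposition \ref{p3}(b), every element of $\cG$ is a limit of elements of $V_K\cap\cG$. Hence $I(g^*)\to v^2$. Put $\bx^*=(0,g^*)$ and $X^*=X(g^*)$. We claim that
\begin{equation}\label{key}
\sup_{\bx\in\cX_K,\ Q(\bx)\le1}\Big|Q(\bx,\bx^*)-\kappa T\int g\Big|=O_P(\sqrt K+\ln T).
\end{equation}

All the bounds that follow are uniform over $Q(\bx)\le1$. By \eqref{as} and the Cauchy--Schwarz inequality, replacing $1/w_t$ with $\kappa e^{-\alpha t}/W$ changes $Q(\bx,\bx^*)$ by $O_P(1)$. The intercept $a$ also contributes $O_P(1)$. Thus
\begin{equation}\label{k1}
Q(\bx,\bx^*)=\frac\kappa W\int_0^TX_t(g)X_t^*\,dt+O_P(1),\qquad\int_0^TX_t(g)^2dt=O_P(1).
\end{equation}

By Proposition \ref{p4}, whp $\|g\|\le CT^{-1/2}$ and $\|f_g^+\|_*\le T^C$. So the norm of $f_g^+$ in $L^2(T-1,T)$ is at most $T^Ce^{\alpha T/2}$. All norms on $\cE$ are equivalent, and the residue at a zero $z$ determines the derivatives of $\tilde g$ there. Hence, for every dominant zero $z$ and every $j$ less than its multiplicity,
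\begin{equation}\label{jets}
|\tilde g^{(j)}(z)|\le T^Ce^{-(\re z-\alpha/2)T}.
\end{equation}
By Proposition \ref{p3}(b), we can write $g=g_0+g_1$ with $g_0\in V_K\cap\cG$, $g_1\in V_K$, and $\|g_1\|\le e^{-\varepsilon T}$.

Sum \eqref{LLN} over an orthonormal basis of $V_K\cap\cG$, and then over pairs of basis elements. Since $K=o(\sqrt T)$, we get
\begin{equation}\label{k2}
\int_0^TX_t(g_0)X_t^*\,dt=WT\int g_0+O_P(\sqrt K),\qquad\int_0^TX_t(g_0)^2dt=O_P(1).
\end{equation}

By Proposition \ref{p2}(c), $X(g_1)$ is exponentially close in $L^2(0,T)$ to $F_t=e^{-\alpha t/2}(Jf_{g_1}^+)(t)$. By \eqref{k1} and \eqref{k2}, $\int_0^TF_t^2dt=O_P(1)$. Now $F$ belongs to a fixed finite-dimensional space of exponential polynomials whose exponents have positive real parts. So its $L^2$ norm on $(0,T-\ln^2T)$ is $O_P(e^{-\varepsilon\ln^2T})$. On the remaining interval, the $L^2$ norm of $X^*$ is $O_P(\ln T)$. Therefore
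$$
\int_0^TX_t(g_1)X_t^*\,dt=O_P(\ln T).
$$
Together with \eqref{k1} and \eqref{k2}, this proves \eqref{key}.

{\sc IV. Conclusion.} By \eqref{as} and \eqref{avg}, in probability,
$$
\frac{Q(\bx^*)}T\to\kappa v^2,\qquad\frac1T\int_0^TH_t(\bx^*)^2\lambda_t\,dt\to\kappa^2v^2 .
$$
The martingale defining $\nu(\bx^*)/\sqrt T$ has jumps at most $C\sqrt{K/T}\to0$, and its predictable variation converges to $\kappa^2v^2$. By the martingale central limit theorem \cite[Section VIII.3]{JSh}, it converges in distribution to $\mathcal N(0,\kappa^2v^2)$.

By \eqref{normal} and \eqref{bias},
$$
Q(\bde,\bx^*)=\nu(\bx^*)+O_P(TK^{-\beta}).
$$
By \eqref{Qdelta}, $Q(\bde)=O_P(K)$. Applying \eqref{key} to $\bde/\sqrt{Q(\bde)}$, and using $\|h-h_K\|\le CK^{-\beta}$, we get
$$
\kappa T(\widehat R-R)=\nu(\bx^*)+O_P\big(K+\sqrt K\ln T+TK^{-\beta}\big)=\nu(\bx^*)+o_P(\sqrt T).
$$
This is the limit law.

Next, \eqref{key} shows that the supremum in the definition of $\widehat v^{\,2}$ is
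$$
\frac{\big(Q(\bx^*)^{1/2}+o_P(\sqrt T)\big)^2}{(\kappa T)^2}=\frac{v^2+o_P(1)}{\kappa T}.
$$
Also $T^{-1}\int_0^TdN_t/w_t\to\kappa$ in probability, by \eqref{basic} and \eqref{as}. So $\widehat v\to v$. The last assertion follows from \eqref{jets} with $z=\alpha$, applied to $\bde/\sqrt{Q(\bde)}$, because $\tilde h_K(\alpha)=1$. \qed

\medskip
{\bf Proof of Theorem \ref{th3}.}

{\sc (a)} We use the hypercube method \cite[Chapter 2]{Tsy}, with perturbations that leave the zeros in $\cR$ unchanged. Let $\cR$ and $P$ be associated with $h_\infty=h$. Take $K=\lceil T^{1/(2\beta+1)}\rceil$ and a non-zero $\phi\in C_c^\infty(0,1)$. For $\omega\in\{0,1\}^K$ and a small $d\in(0,1]$, put
$$
g_\omega(u)=d\,K^{-\beta-m}\sum_{j=0}^{K-1}\omega_j\,P\Big(\frac d{du}\Big)\big[\phi(Ku-j)\big],\qquad h_\omega=h+g_\omega.
$$
Then $\|g_\omega\|_{C^\beta}\le Cd$ and $\|g_\omega\|_\infty\le CdK^{-\beta}$, so $h_\omega\in\mathcal B$. By the Varshamov--Gilbert lemma, there is a set $\Omega$ of at least $2^{K/8}$ vectors $\omega$ for which the $h_\omega$ are pairwise at distance at least $cdK^{-\beta}$.

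The transform $\tilde g_\omega$ is divisible by $P$. By Rouch\'e's theorem, $1-\tilde h_\omega$ has exactly the same zeros in $\cR$ as $\Delta$. So $h_\omega$ has the same $\alpha$, and $f_{g_\omega}=0$ when computed with $h_\omega$.

Work under $\bP_\omega=\bP_{\mu,h_\omega}$; all bounds are uniform in $\omega$ and $d$. Proposition \ref{p2}(a) and \eqref{iso} give
$$
\bE_\omega\psi_t(g_\omega)^2\le Ce^{\alpha t}\|g_\omega\|^2.
$$
Let $\lambda_t=\mu+\psi_t(h)$ and $\lambda'_t=\mu+\psi_t(h_\omega)$. Since $\min h>0$, we have $\lambda_t\ge c(1+N[t-1,t))$. By Proposition \ref{p1}(a), the variables $\sup_te^{\alpha t}/\lambda_t$ are tight. Hence
$$
\mathcal H=\int_0^T\frac{(\lambda_t'-\lambda_t)^2}{\lambda_t}\,dt=O_P\big(T\|g_\omega\|^2\big)=O_P(d^2K).
$$
The log-likelihood ratio on $\cF_T$ is
$$
\ln\frac{d\bP_\omega}{d\bP_{\mu,h}}=\int_0^T\ln\frac{\lambda_t'}{\lambda_t}\,(dN_t-\lambda_t'dt)+\int_0^T\Big(\lambda_t'\ln\frac{\lambda_t'}{\lambda_t}-\lambda_t'+\lambda_t\Big)dt.
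$$
For large $T$ we have $|\lambda'_t/\lambda_t-1|\le1/2$. So the second term is at most $\mathcal H$, and the first is a martingale with predictable variation at most $C\mathcal H$. By Lenglart's inequality, the log-likelihood ratio is at most $C(1+d^2K)$ with $\bP_\omega$-probability at least $3/4$.

For any estimator $\check h$, the events $A_\omega=\{\|\check h-h_\omega\|<cdK^{-\beta}/2\}$, $\omega\in\Omega$, are disjoint, and
$$
\bP_\omega(A_\omega)\le\frac14+e^{C(1+d^2K)}\,\bP_{\mu,h}(A_\omega).
$$
Average over $\Omega$, and take $d$ so small that $Cd^2<(\ln2)/8$. Then $\min_\omega\bP_\omega(A_\omega)\le1/4+o(1)$, which proves (a).

{\sc (b)} Let $g\in\cG$ be smooth; such functions are dense in $\cG$. Then $h+g/\sqrt T\in\mathcal B$ for large $T$, and $|\psi_t(g)/\lambda_t|\le C$. By \eqref{as} and \eqref{avg},
$$
\frac1T\int_0^T\frac{\psi_t(g)^2}{\lambda_t}\,dt\to I(g)\quad\text{in probability under }\bP_{\mu,h}.
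$$
A Taylor expansion of the logarithm gives
$$
\ln\frac{d\bP_{\mu,h+g/\sqrt T}}{d\bP_{\mu,h}}=\frac1{\sqrt T}\int_0^T\frac{\psi_t(g)}{\lambda_t}\,dM_t-\frac12I(g)+o_P(1).
$$
The first term is linear in $g$ and converges in distribution to $\mathcal N(0,I(g))$. So the model is locally asymptotically normal along these directions, with information $I$.

In such a model, consider a real parameter whose local increment is a linear functional of $g/\sqrt T$ with $I$-norm $v$. The local asymptotic minimax theorem \cite[Theorem 3.11.5]{vdVW} bounds its risk from below by that of $v\xi$, for every symmetric, lower semicontinuous loss that is non-decreasing on $[0,\infty)$. Apply this to the functional $\int g$ and the loss $1_{\{|\cdot|>y\}}$. \qed

\section{Summary and Discussion}\label{S6}

The condition $R<1$ is not needed for nonparametric estimation of a Hawkes kernel, and dropping it does not change the minimax rate. In the explosive case, two conclusions stand out:
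\begin{enumerate}
\item The exponential growth pins down finitely many linear functionals of $h$, one for each dominant zero.
\item The rest of $h$, including the reproduction number, is learned from the fluctuations. The effective sample size is $T\approx\alpha^{-1}\ln N_T$.
\end{enumerate}
This reconciles the positions in \cite{WP} and \cite{Griffin} for model \eqref{model}. The reproduction number is identified, but halving its standard error requires raising the number of cases roughly to the fourth power.

Our results assume a known bound on the support of $h$, Poisson offspring, and exact observation times, and the choice of $K$ uses $\beta$. We have not derived the limit law of $\widehat R$ when $R=1$ or when a zero lies on $\re z=\alpha/2$, although Theorem \ref{th1} covers both cases.

The multivariate problem needs a further idea. Proposition \ref{p2}(b) uses the fact that a single noise drives all the modes. For vector autoregressions with a repeated explosive root the analogous property fails, and least squares is inconsistent \cite{PM,SR}. We expect the same obstruction for symmetric Hawkes networks with a repeated dominant zero.

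\end{document}
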